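\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\MPST}{\mathbf{MPST}}
\newcommand{\KMW}{K^{MW}}
\newcommand{\Kmod}{K^{\mathrm{mod}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Rec}{\operatorname{Rec}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\pd}{\partial}
\newcommand{\iso}{\overset{\sim}{\longrightarrow}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
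\renewcommand{\div}{\operatorname{div}}

\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{para}[lemma]{}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Motivic spectra, moduli and Weil reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kahn and Yamazaki presented the tensor product of homotopy invariant sheaves
with transfers by Somekawa's generators and relations. We extend their theorem
to the zeroth homotopy module of any smash product of connective motivic
spectra, in all weights, and to tensor products of reciprocity sheaves. Both
results hold integrally, over every function field over a perfect base field.
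We also show that the original theorem fails over an imperfect base.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\begin{para}
Let $k$ be a perfect field, $F$ a finitely generated extension of $k$, and
$E_1,\dots,E_n$ objects of the stable motivic homotopy category $\SH(k)$. Our
main result (Theorems \ref{t:eff} and \ref{t:gr}) is that products and
transfers give isomorphisms
\begin{align}
K(F;E_1,\dots,E_n)&\iso \pi_0(E_1\wedge\dots\wedge E_n)_0(F,\omega),
\label{eq:eff}\\
K_*(F;E_1,\dots,E_n)&\iso \pi_0(E_1\wedge\dots\wedge E_n)_*(F,\omega),
\label{eq:gr}
\end{align}
the first when the $E_i$ are very effective, the second when they are merely
connective. Here $\omega$ denotes the twist by $\det\Omega^1_{F/k}$. For $F=k$,
the target of \eqref{eq:eff} is
$\Hom_{\SH(k)}(\mathbf 1,E_1\wedge\dots\wedge E_n)$.

The sources are introduced in Definition \ref{d:K}. They are generated by
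symbols $\{a_1,\dots,a_n\}_{L/F}$, where $L/F$ is finite and $a_i$ is a section
of $\pi_0(E_i)$ over $L$, of weight $0$ in the first case and of any weight in
the second. The relations are multilinearity, the projection formula, and Weil
reciprocity for sections on a curve \emph{no two of which have a common pole}.
\end{para}

\begin{para}
The model for these statements is the theorem of Kahn and Yamazaki \cite{KY},
which identifies the $K$-group of Kato and Somekawa \cite{So} attached to
homotopy invariant sheaves with transfers $\sF_i$ with
$\Hom_{\DM^{\mathrm{eff}}_-}(\Z,\sF_1\otimes\dots\otimes\sF_n)$. Their setting
is the oriented one, in which the Hopf element $\eta$ acts by zero \cite{De}.
The twists then disappear, and our generators and relations in weight $0$ take
the form of theirs. Already in the oriented case, \eqref{eq:gr} gives
something more, namely an explicit description of the tensor product of
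arbitrary Rost cycle modules. The simplest non-oriented example is
$E_1=\dots=E_n=\G_m$, where the target of \eqref{eq:eff} is the Milnor--Witt
group $\KMW_n(F,\omega)$ by Morel's theorem \cite{Mo2}.

Our method also removes the other hypothesis of \cite{KY}, homotopy invariance.
Reciprocity sheaves \cite{KSY} include homotopy invariant sheaves with
transfers, all smooth commutative algebraic groups and K\"ahler differentials.
R\"ulling, Sugiyama and Yamazaki \cite{RSY} defined their tensor product
$h_0(\tilde\sF_1\otimes\dots\otimes\tilde\sF_n)$.
\end{para}

\begin{theorem}\label{t:rec}
For any reciprocity sheaves $\sF_1,\dots,\sF_n$ over $k$, there is a canonical
isomorphism
\[\Kmod(F;\tilde\sF_1,\dots,\tilde\sF_n)\iso
h_0(\tilde\sF_1\otimes\dots\otimes\tilde\sF_n)(F).\]
\end{theorem}

The source (Definition \ref{d:Kmod}) is defined by those of Somekawa's
relations in which the auxiliary function is congruent to $1$, at each pole,
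modulo a modulus of the section having that pole. For homotopy invariant
sheaves and $F=k$ we recover the theorem of \cite{KY}, with fewer relations
(Remark \ref{r:KY}). In fact we prove Theorem \ref{t:rec} for arbitrary
modulus presheaves with transfers.

\begin{para}
Presentations in which the sections are allowed to have common poles were
known: see \cite[Th.~6.2]{KY} and \cite{IR} for homotopy invariant sheaves, and
\cite[Th.~4.9]{RSY} with moduli. For a single suspension spectrum, a
description by quadratic cycles is due to Asok and Haesemeyer \cite{AH} in the
projective case and to Ananyevskiy and Neshitov \cite{AN} in general. As in
\cite{KY}, the problem is to get by with sections whose poles are disjoint.
Hiranouchi \cite{Hi} studied a different additive variant of Somekawa's group,
for Witt vectors and split semi-abelian varieties.
\end{para}

\begin{para}
Two restrictions in our statements cannot be dropped (\S\ref{s:counter}). If
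the congruence in Theorem \ref{t:rec} is omitted, the theorem becomes false for
$(\G_a,\G_m)$. And although $F$ may be imperfect, the field of definition of
the sheaves may not: over $\mathbf F_p(a)$ the theorem of \cite{KY} fails,
however one defines the local symbols. We prove nothing about higher homotopy
sheaves, nor about Somekawa's expected formula in an abelian category of mixed
motives.
\end{para}

\begin{para}
Let us describe the proof. The reduction to representable objects follows
\cite[Lemma 8.5 and \S9]{KY}. After that, Kahn and Yamazaki separate the poles
by means of tori and the Steinberg relation. We proceed geometrically. We make
the given curve a section of a fibred surface, extend one of the $n$ entries in
a direction transverse to the others, and move the curve away from the finitely
many points where the polar divisors cross (\S\ref{s:move}). Low weights are
reached by descending induction, through a residue map from $F(t)$ to $F$
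(\S\ref{s:res}).

Moving curves by means of symbols on a surface is a classical device, used with
moduli by Kerz and Saito \cite{KS}. For ordinary zero-cycles with modulus,
moving lemmas close to Theorem \ref{t:move}~a) were obtained through
Levine--Weibel Chow groups in \cite[Th.~7.1]{GK} and \cite[\S4]{GKR}. We need
quadratic coefficients and arbitrarily singular compactifications, and give a
direct proof.
\end{para}

\section{Homotopy modules}

\begin{para}
Except in \S\ref{s:imperfect} and Proposition \ref{p:imperfect}, $k$ is a
perfect field of any characteristic. Fields are finitely generated over $k$.
Valuations are discrete, with valuation ring essentially of finite type over
$k$. A regular scheme $Y$ essentially of finite type over $k$ is essentially
smooth, and we put $\omega_Y=\det\Omega^1_{Y/k}$. Presheaves are extended to
such schemes, and to their henselizations, by colimits.

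A \emph{curve} (resp.\ \emph{surface}) over $F$ is a regular integral
projective $F$-scheme of dimension $1$ (resp.\ $2$). It need not be smooth over
$F$. For an effective divisor $D$ on a curve, $f\equiv1\bmod D$ means that
$v_c(f-1)$ is at least the multiplicity of $D$ at each point $c$ of the support
$|D|$.
\end{para}

\begin{para}\label{s:SH}
For $E\in\SH(k)$, let $\pi_j(E)_r$ be the Nisnevich sheaf associated with
$U\mapsto\Hom(\Sigma^\infty U_+[j],\G_m^{\wedge r}\wedge E)$. We write $|a|=r$
for the weight of one of its sections. The spectrum $E$ is \emph{connective} if
$\pi_j(E)_*=0$ for $j<0$. It is \emph{very effective} if it is built from the
$\Sigma^\infty X_+$, $X$ smooth, by colimits and extensions. Very effective
spectra are connective, and both classes are stable under $\wedge$. An
effective spectrum is very effective if and only if $\pi_j(E)_0=0$ for $j<0$.
See \cite[\S5.2]{Mo1} and \cite[Prop.~4]{Ba}.
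\end{para}

\begin{para}
Let $M=\pi_0(E)_*$. We use the following standard facts
\cite[Ch.~2--5]{Mo2}, \cite{Fe1,Fe2,DJK}.

\smallskip
(H1) $M$ is a graded module over $\KMW_*=\pi_0(\mathbf 1)_*$, and $\KMW_0=GW$.
Put $\epsilon=-\langle-1\rangle$ and
$e_\epsilon=\sum_{j=0}^{e-1}\langle(-1)^j\rangle$. The symbols $[u]\in\KMW_1$
satisfy $[1]=0$, $[uv]=[u]+\langle u\rangle[v]$, $[u^e]=e_\epsilon[u]$,
$[u^{-1}]=\epsilon[u]$ and $[u][u]=[u][-1]$. For a field $L$, put
\[M(L,\omega)=M(L)\otimes_{\Z[L^*]}\Z[\omega_L\setminus0],\]
where $u\in L^*$ acts by $\langle u\rangle$. The group $GW(L,\omega)$ is
generated by the elements $1\otimes\theta$, and $\KMW_1(L,\omega)$ by the
$[f]\alpha$ with $\alpha\in GW(L,\omega)$.

\smallskip
(H2) If $Y$ is regular and connected, with function field $L$, then
$M(Y)\subset M(L)$ is the intersection of the $M(\sO_{Y,y})$ over the points
$y$ of codimension $1$. We call $y$ a \emph{pole} of $a\in M(L)$ if
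$a\notin M(\sO_{Y,y})$. Otherwise $a$ is \emph{regular} at $y$ and has a value
$a(y)$. For a regular divisor $Z\subset Y$ with equation $t$ there is an exact
sequence
\[0\to M_r(Y)\to M_r(Y-Z)\overset{\pd^t}{\longrightarrow}M_{r-1}(Z),\]
and $\pd^t([t]a)=a|_Z$ for $a\in M(Y)$. For a valuation $v$ on $L$ with residue
field $\kappa$ we get a canonical map
$\pd_v:M(L,\omega)\to M(\kappa,\omega)$, with
$\pd_v(a\otimes dt\wedge\theta)=\pd^t(a)\otimes\theta(v)$ when $dt\wedge\theta$
generates $\omega_{\sO_v}$. Residues commute with \'etale base change.

\smallskip
(H3) For $L'/L$ finite there are transfers
$\Tr_{L'/L}:M(L',\omega)\to M(L,\omega)$, transitive and compatible with the
base change from $L$ to $L(t)$. For $Y$ of finite type over $F$, the groups
$\bigoplus_{\dim y=j}M(F(y),\omega)$ form a complex, the Rost--Schmid complex.
Its differential $d$ is given by residues on normalizations followed by
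transfers. It is covariant for proper morphisms, and for regular $Y$ it
computes the twisted cohomology of $M$, with or without supports. In particular
$\pd_v\Tr=\sum_{w|v}\Tr\pd_w$, and on a curve $C$ over $F$ we have the
reciprocity law $\sum_{c\in C}\Tr_{F(c)/F}\pd_c=0$.

\smallskip
(H4) The products $\pi_0(E)_r\times\pi_0(E')_s\to\pi_0(E\wedge E')_{r+s}$ are
associative, and commutative up to $\epsilon^{rs}$. One has
$\Tr_{L'/L}(xa)=\Tr_{L'/L}(x)a$ if $a$ is defined over $L$. If $a$ is regular
at $v$, then
\[\pd_v(xa)=\pd_v(x)\,a(v),\qquad \pd_v(ax)=\epsilon^{|a|}a(v)\,\pd_v(x).\]
In particular $\pd_v([f]x)=0$ if $f(v)=1$.
\end{para}

\section{$K$-groups of Somekawa type}

\begin{para}
Fix $E_1,\dots,E_n$ and put $M_i=\pi_0(E_i)_*$ and
$N=\pi_0(E_1\wedge\dots\wedge E_n)_*$. We regard graded $\KMW_*$-modules as
bimodules by the rule $ax=\epsilon^{|a||x|}xa$, and set
\begin{align*}
T(L)&=M_1(L)\otimes_{\KMW_*(L)}\dots\otimes_{\KMW_*(L)}M_n(L),\\
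T^0(L)&=M_{1,0}(L)\otimes_{GW(L)}\dots\otimes_{GW(L)}M_{n,0}(L).
\end{align*}
These groups are twisted as in (H1), and the twist may be attached to any one
of the factors. Let $\bT(F)$ be the quotient of
$\bigoplus_{L/F\text{ finite}}T(L,\omega)$ by the \emph{projection formula}
\[\{a_1,\dots,\Tr_{L'/L}b,\dots,a_n\}_{L/F}=\{a_1,\dots,b,\dots,a_n\}_{L'/F}.\]
Here $L\to L'$ is any $F$-embedding, $b\in M_i(L',\omega)$, $a_j\in M_j(L)$ for
$j\neq i$, and braces denote the class of a tensor. Define $\bT^0(F)$ in the
same way from $T^0$.
\end{para}

\begin{defn}\label{d:K}
A \emph{Somekawa datum} consists of a curve $C$ over $F$ and homogeneous
elements $h\in\KMW_*(F(C),\omega)$ and $g_i\in M_i(F(C))$, such that no two of
the $g_i$ have a common pole. For $c\in C$, choose $i$ such that $g_j$ is
regular at $c$ for all $j\ne i$, and put
\begin{equation}\label{eq:local}
\ell_c=\epsilon^{(|h|+1)(|g_1|+\dots+|g_{i-1}|)}\,
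g_1(c)\otimes\dots\otimes\pd_c(hg_i)\otimes\dots\otimes g_n(c).
\end{equation}
a) $K_*(F;E_1,\dots,E_n)$ is the quotient of the graded group $\bT(F)$ by the
elements $\sum_{c\in C}\{\ell_c\}_{F(c)/F}$.\\
b) $K(F;E_1,\dots,E_n)$ is the quotient of $\bT^0(F)$ by the same sums, for the
data with $|h|=1$ and all $|g_i|=0$.
\end{defn}

If no $g_j$ has a pole at $c$, then
$\ell_c=\pd_c(h)\cdot g_1(c)\otimes\dots\otimes g_n(c)$ by (H4), so the choice
of $i$ is immaterial. In b) the power of $\epsilon$ is trivial, and
$\pd_c(hg_i)$ plays the role of Somekawa's local symbol.

\begin{prop}
The rule $\{a_1,\dots,a_n\}_{L/F}\mapsto\Tr_{L/F}(a_1\cdots a_n)$ defines
homomorphisms \eqref{eq:eff} and \eqref{eq:gr}, natural in the $E_i$.
\end{prop}

\begin{proof}
By (H4) the rule is multilinear, respects the projection formula, and takes
$\{\ell_c\}_{F(c)/F}$ to $\Tr_{F(c)/F}\pd_c(hg_1\cdots g_n)$. These terms add
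up to $0$ by the reciprocity law for $N$.
\end{proof}

\section{Relations of geometric type}

\begin{para}
Fix $F$. For a smooth separated $k$-scheme $X$ of finite type, put
$Z(X)=\bigoplus_xGW(F(x),\omega)$, where $x$ runs through the closed points of
$X_F$. Given $L/F$ finite, $x\in X(L)$ and $\alpha\in GW(L,\omega)$, we write
$(x,\alpha)\in Z(X)$ for the transfer of $\alpha$ to the closed point
underlying $x$.
\end{para}

\begin{defn}
A \emph{geometric datum} on $X$ is a quadruple $(C,\phi,f,\alpha)$, where $C$
is a curve over $F$, $\phi\in X(F(C))$, $f\in F(C)^*$ and
$\alpha\in GW(F(C),\omega)$. We require $f(c)=1$ at each \emph{pole} of $\phi$,
that is, at each point $c$ to which $\phi$ does not extend. The \emph{cycle} of
the datum is
\[\sum_{c\text{ not a pole}}\bigl(\phi(c),\pd_c([f]\alpha)\bigr)\in Z(X).\]
We denote by $R(X)$ the subgroup generated by these cycles.
\end{defn}

The next proposition takes the place of \cite[Th.~6.2]{KY}. For $k$ infinite of
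characteristic $\ne2$ it is a reformulation of \cite[Th.~1.1]{AN}. We derive it
from the theory of framed correspondences, as is done there.

\begin{prop}\label{p:geo}
Let $X$ be smooth and quasi-projective, let $N=\pi_0(\Sigma^\infty X_+)_*$, and
let $\iota\in N_0(X)$ be the tautological section. The map
$\cl:(x,\alpha)\mapsto\Tr_{L/F}(\alpha\,\iota(x))$ induces an isomorphism
$Z(X)/R(X)\iso N_0(F,\omega)$.
\end{prop}

\begin{proof}
The reciprocity law for $[f]\alpha\,\phi^*\iota$ shows that $\cl$ kills $R(X)$,
since the residues at the poles of $\phi$ vanish by (H4). Fix a basis of
$\omega_F$.

A framed correspondence from $U$ to $X$ consists of a closed subset
$W\subset\A^m_U$ finite over $U$, an \'etale neighbourhood $V$ of $W$, a
morphism $\chi:V\to\A^m$ with $\chi^{-1}(0)=W$, and a morphism $\gamma:V\to X$.
It defines a map
\begin{equation}\label{eq:collapse}
U_+\wedge(\P^1)^{\wedge m}\to V/(V-W)\to X_+\wedge\A^m/(\A^m-0),
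\end{equation}
hence a class in $N_0(U)$. By Garkusha and Panin
\cite[Th.~11.1, Cor.~11.3]{GP} (see \cite[App.~B]{E1} or \cite{DK} for finite
$k$), the classes obtained for $U=\Spec F$ generate $N_0(F)$, and all relations
follow from these three: additivity for decompositions of $W$ into disjoint
closed parts; invariance under the suspension
$\chi\mapsto\chi\times\mathrm{id}_{\A^1}$; equality of the two ends of a
correspondence from $\A^1_F$.

Let $\zeta\in H^m_W(\A^m_U,\KMW_m)$ be the pull-back under $\chi$ of the Thom
class of the origin. Since $W$ has codimension $m$, (H3) and a trivialization
of $\omega_{\A^m_U}$ identify $\zeta$ with a family of elements
$\zeta_w\in GW(F(w),\omega)$, indexed by the generic points of $W$ and killed
by $d$. For $U=\Spec F$, put $\cyc=\sum_w(\gamma(w),\zeta_w)\in Z(X)$. This is
additive. It is invariant under suspension because Thom classes are
multiplicative.

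To check homotopy invariance, write the affine line as $U=\P^1_F-\{1\}$, with
coordinate $t$ and ends $0,\infty$, and trivialize $\Omega^1_{U/F}$ by
$\theta=dt/(t-1)^2$. By (H1), the residue of $[t]\otimes\theta$ is $1$ at $0$,
is $-1$ at $\infty$, and vanishes elsewhere. By the Leibniz rule,
$d([t]\zeta)$ is therefore the difference of the restrictions of $\zeta$ to the
two ends, up to a unit of $GW(k)$ depending only on sign conventions. Let $C_w$
be the curve with function field $F(w)$. As $W$ is finite over $U$, the poles
of $\gamma$ on $C_w$ lie above $t=1$. Thus the $(C_w,\gamma,t,\zeta_w)$ are
geometric data, and the sum of their cycles is $\gamma_*d([t]\zeta)$. So $\cyc$
induces a homomorphism $N_0(F)\to Z(X)/R(X)$.

The pull-back of $\iota$ under \eqref{eq:collapse} is the image of
$\zeta\cdot\gamma^*\iota$ under
\[\bigoplus_wN_0(F(w),\omega)=H^m_W(\A^m_F,N_m)\to
\tilde H^m((\P^1_F)^{\wedge m},N_m)=N_0(F).\]
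This map is the sum of the transfers, by their description through collapse
maps (\cite[Ch.~4--5]{Mo2}, \cite[\S3]{E2}). Hence
$\cl\circ\cyc=\mathrm{id}$.

It remains to see that $\cyc$ reaches each generator $(x,1\otimes\theta)$ with
$x\in X(L)$. Embed $\Spec L$ as a closed point $w$ of some $\A^m_F$, $m\ge1$,
and let $\chi$ be a regular system of parameters at $w$. Then $\zeta_w$ is a
form of rank one, which becomes $1\otimes\theta$ after multiplying $\chi_1$ by
a suitable unit. Since $X$ is smooth, $x$ extends to an \'etale neighbourhood
of $w$. This gives the required correspondence.
\end{proof}

\begin{cor}\label{c:geo}
For $m\ge0$, the map $Z(X\times\G_m^m)\to N_m(F,\omega)$ given by
\[((x,u_1,\dots,u_m),\alpha)\mapsto
\Tr_{L/F}(\alpha[u_1]\cdots[u_m]\iota(x))\]
is surjective. Its kernel is generated by $R(X\times\G_m^m)$ and the cycles
supported on the subschemes $u_j=1$.
\end{cor}

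\begin{proof}
Stably, $\G_m^{\wedge m}$ is the direct summand of $(\G_m^m)_+$ complementary
to the images of these subschemes.
\end{proof}

\section{Separation of poles}\label{s:move}

\begin{lemma}\label{l:surface}
Let $C$ be a curve over $F$ and $\Sigma\subset C$ a non-empty finite set of
closed points. Let $\Delta$ be an effective Cartier divisor on a proper
$k$-scheme $\bar X$, and let $\psi:C\to\bar X$ be a $k$-morphism with
$\psi^{-1}|\Delta|\subset\Sigma$. Then there are a surface $S$ over $F$, an
$F$-morphism $p:S\to C$ with a section $\sigma$, and a $k$-morphism
$q:S\to\bar X$ with $q\sigma=\psi$, such that $H=(q^*\Delta)_\red$ has the
following properties.
\begin{enumerate}
\item[(i)] $H$ has strict normal crossings. At all points above $\Sigma$, the
morphism $p$ is smooth and $H\to C$ is \'etale.
\item[(ii)] $\sigma^*H$ is reduced.
\end{enumerate}
\end{lemma}

If $C$ is smooth and geometrically connected over $F$, one may take
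$S=C\times_FC$.

\begin{proof}
By spreading out, $\psi$ factors as $C\overset{j}{\to}Y^\circ\to\bar X$, where
$Y^\circ$ is a smooth connected quasi-projective $k$-variety and $j$ is the
inclusion of the generic fibre of a morphism to a variety with function field
$F$. In particular $j$ induces isomorphisms on local rings. Take the closure of
the graph of $Y^\circ\to\bar X$ in a compactification, apply Chow's lemma in
the form \cite[I, Cor.~5.7.14]{RG}, and normalize. This embeds $Y^\circ$ as an
open subset of a normal projective variety $Y\subset\P^e_k$ which maps to
$\bar X$. Let $\delta=\dim Y$, and let $\Delta'\subset Y$ be the reduced
inverse image of $\Delta$. As $k$ is perfect, $Y$ and $\Delta'$ are smooth
outside a closed subset $Y'\subset Y$ of codimension $\ge2$. The points of
$j(C)$ have codimension $\le1$, so they lie outside $Y'$.

Each $c\in\Sigma$ defines a rational point $y_c$ of $Y_{F(c)}$. The quadrics
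through $y_c$ define an immersion of $\P^e_{F(c)}-\{y_c\}$, and their tangent
hyperplanes at $y_c$ are arbitrary. By Bertini's theorem, $\delta-1$ general
such quadrics cut out on $Y_{F(c)}$ a smooth scheme of dimension $1$ which
avoids $Y'$ and is transverse to $\Delta'$. (If $\delta>1$, the field $F(c)$ is
infinite.)

Let $\Lambda=\sO_{C,\Sigma}$. The quadratic forms over $\Lambda$ which vanish
on the $\Lambda$-point $j$ form a direct summand of the module of all quadratic
forms. By the Chinese remainder theorem, we can choose $\delta-1$ of them which
reduce to the given ones at each $c\in\Sigma$. They cut out a closed subscheme
$S_\Lambda\subset Y_\Lambda$. By the Jacobian criterion along the closed fibres
and by properness, $S_\Lambda$ is smooth of relative dimension $1$ over
$\Lambda$, and $S_\Lambda\cap\Delta'_\Lambda$ is \'etale over $\Lambda$.

Take the closure in $Y\times_kC$ of the component of $S_\Lambda$ which contains
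the section $j$. Resolve its singularities \cite{Li}, and blow up points until
the inverse image of $\Delta'$ has strict normal crossings. This changes
nothing over $\Spec\Lambda$, and gives $S$ satisfying (i). The section extends
to $C$ by properness. Finally $\sigma^*H=j^*\Delta'$ is reduced, because $j$
induces isomorphisms on local rings.
\end{proof}

\begin{lemma}\label{l:move}
Let $p:S\to C$ be a morphism from a surface to a curve over $F$, with a section
whose image $\Gamma$ we identify with $C$. Let $D$ be an effective divisor on
$S$ not containing $\Gamma$, and let $A$ be a finite set of closed points with
$p^{-1}(p(A))\subset|D|$. Let $f\in F(C)^*$ with $f\equiv1\bmod D|_\Gamma$, and
let $\alpha\in GW(F(C),\omega)$. Then on $S-|D|$ we have
\[d([f]\alpha)=\sum_\nu d([f_\nu]\alpha_\nu),\qquad
f_\nu\in F(Z_\nu)^*,\quad\alpha_\nu\in GW(F(Z_\nu),\omega),\]
for finitely many prime divisors $Z_\nu\not\subset|D|$ which avoid $A$, with
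$f_\nu\equiv1$ modulo the pull-back of $D$ to the normalization of $Z_\nu$.
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ meets $|D|$. By additivity we may also assume
$\alpha=\langle\lambda\rangle\otimes\theta$, where $\lambda\in F(C)^*$ and
$\theta$ generates $\omega_C$ at the points of $\Gamma\cap|D|$. Let $V$ be the
union of the components of $\div(p^*\lambda)$ not contained in $|D|$. They lie
in fibres of $p$, so $V\cap A=\emptyset$. Choose a finite set $A'\subset|D|$ of
closed points which contains $A$ and $(\Gamma\cup V)\cap|D|$, and meets every
component of $D$.

The semi-local ring $\sO_{S,A'}$ surjects onto $\sO_{\Gamma,\Gamma\cap|D|}$.
Hence $f$ lifts to a unit $u\in1+I_D\sO_{S,A'}$, where $I_D$ is the ideal of
$D$. Let $P=|\div u|$, with its reduced structure, and put $B=P\cap|D|$. Since
$P$ avoids $A'$, the set $B$ is finite and disjoint from $A'$, $\Gamma$ and
$V$. Along each component of $D$, the function $u-1$ vanishes to at least the
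multiplicity of $D$. As $S$ is locally factorial, it follows that
\begin{equation}\label{eq:u}
u\in1+I_D\sO_{S,s}\qquad\text{for all }s\in|D|-B.
\end{equation}

Now work in the semi-local ring $\sO_{S,A'\cup B}$, whose units surject onto
the units of any quotient. Choose a generator $w$ of the ideal of $\Gamma$. It
is invertible at $B$, so after multiplying it by a unit we may assume that
\begin{equation}\label{eq:w}
w=1\quad\text{on the finite scheme }P\cap D.
\end{equation}
Choose also a generator $\Theta$ of $\omega_S$ over this ring. After
multiplying it by a unit we have $\pd_\Gamma([w]\otimes\Theta)=1\otimes\theta$.
Put
\[\xi=\langle p^*\lambda\rangle[w][u]\otimes\Theta\in\KMW_2(F(S),\omega).\]
Then $\pd_\Gamma\xi=[f]\alpha$. Since $dd\xi=0$, it suffices to examine the
prime divisors $Z\ne\Gamma$ with $Z\not\subset|D|$ and $\pd_Z\xi\ne0$. Such a
$Z$ lies in $P$ or in
\[Q=V\cup|\div\Theta|\cup|\div(w)-\Gamma|.\]
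Here $P$ avoids $A$, and $Q$ avoids $A\cup B$. So $Z$ avoids $A$, and there are
three cases.

If $Z$ does not meet $|D|$, there is no congruence to check, and $\pd_Z\xi$ is
a sum of elements $[f']\alpha'$ by (H1).

If $Z\subset P$ meets $|D|$, then $w$ is a unit at the generic point of $Z$. By
(H4), $\pd_Z\xi=[w|_Z]\alpha'$ for some $\alpha'$, and \eqref{eq:w} gives the
congruence.

If $Z\subset Q$ meets $|D|$, it does so outside $B$, and $u$ is a unit at the
generic point of $Z$. Then $\pd_Z\xi=[u|_Z]\alpha'$ for some $\alpha'$, and
\eqref{eq:u} gives the congruence.
\end{proof}

\begin{para}
A \emph{modulus pair} $\sX=(\bar X,D)$ will mean a proper $k$-scheme with an
effective Cartier divisor, such that the interior $\bar X-|D|$ is smooth. Every
smooth affine variety is such an interior. Fix modulus pairs $(\bar X_i,D_i)$
with interiors $X_i$, and put $X=X_1\times\dots\times X_n$. For a geometric
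datum $(C,\phi,f,\alpha)$ on $X$, the components of $\phi$ extend to morphisms
$\phi_i:C\to\bar X_i$, and the poles of $\phi_i$ are the points of
$\phi_i^{-1}|D_i|$. We call the datum \emph{separated} if no two of the
$\phi_i$ have a common pole, and \emph{admissible} if
$f\equiv1\bmod\sum_i\phi_i^*D_i$.
\end{para}

\begin{theorem}\label{t:move}
a) The cycle of an admissible datum is a sum of cycles of separated admissible
data.\\
b) The cycle of any geometric datum is a sum of cycles of separated data.
\end{theorem}

\begin{proof}
Fix $i$. We shall replace the datum by data in which $\phi_i$ has no pole in
common with the other components, in such a way that two other components
without common pole still have none. Doing this for $i=1,\dots,n$ proves the
theorem. Let $\Sigma$ be the set of poles of $\phi$, which we may assume
non-empty.

a) Apply Lemma \ref{l:surface} to $\psi=\phi_i$ and $\Delta=D_i$. Define
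$\Phi:S\to\prod\bar X_j$ by $\Phi_i=q$ and $\Phi_j=\phi_jp$ for $j\ne i$. Put
\[D'=\sum_{j\ne i}\Phi_j^*D_j,\qquad D=D'+q^*D_i,\qquad A=|D'|\cap H.\]
The set $|D'|$ is a union of fibres above $\Sigma$. Hence $A$ is finite and
Lemma \ref{l:move} applies. Push the resulting identity forward along the map
$S-|D|\to X_F$ induced by $\Phi$. This writes the given cycle as a sum of
cycles of admissible data $(\tilde Z_\nu,\Phi,f_\nu,\alpha_\nu)$, where
$\tilde Z_\nu$ is the normalization of $Z_\nu$. They have the required
properties, because $Z_\nu$ avoids $A$ and the $\Phi_j$ with $j\neq i$ factor
through $C$.

b) We first reduce to the case $f\equiv1\bmod2\Sigma$, by a coprime degree
argument as in \cite[App.~B]{E1}. Let $\pi\in L=F(C)$ be a uniformizer at all
points of $\Sigma$. For $e=2,3$, the field $L_e=L[x]/(x^e-\pi)$ is the function
field of a curve $C_e\to C$, possibly inseparable, with ramification index $e$
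above $\Sigma$. On $\P^1_L$, the elements $[x^e-\pi]$ and
$[x^e]=e_\epsilon[x]$, twisted by $dx$, have the same residue at infinity. By
reciprocity, the image of $\Tr:GW(L_e,\omega)\to GW(L,\omega)$ therefore
contains $e_\epsilon GW(L,\omega)$. Since $3_\epsilon-2_\epsilon=1$, we can
write $\alpha=\Tr\alpha_2+\Tr\alpha_3$. By (H3) and (H4), the given cycle is
the sum of the cycles of the data $(C_e,\phi,f,\alpha_e)$. On $C_e$ the
function $f-1$ vanishes to order $\ge2$ at the poles, and components without
common pole on $C$ have none on $C_e$.

Now argue as in a), with $D=D'_\red+H$. By Lemma \ref{l:surface} we have
$\sigma^*D\le2\Sigma$, so Lemma \ref{l:move} applies. The new functions $f_\nu$
take the value $1$ at all poles of $\Phi$, as required.
\end{proof}

\section{Reduction to the representable case}

\begin{lemma}\label{l:red}
Suppose that \eqref{eq:eff} is bijective whenever $E_i=\Sigma^\infty X_{i+}$
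with $X_i$ smooth affine. Then it is bijective for all very effective $E_i$.
Likewise, \eqref{eq:gr} is bijective for all connective $E_i$ if it is so
whenever $E_i=\G_m^{\wedge-e_i}\wedge\Sigma^\infty X_{i+}$ with $e_i\in\Z$.
\end{lemma}

\begin{proof}
The target commutes with direct sums in each variable, and the source for
direct sums is generated by the sources for the summands. So the map is
bijective when each $E_i$ is a direct sum of spectra of the given form.

In general, choose such direct sums $P_i$ and morphisms $P_i\to E_i$ which are
surjective on $\pi_0(-)_0$, resp.\ on $\pi_0(-)_*$. By \S\ref{s:SH}, their
fibres $E_i'$ are very effective, resp.\ connective. Put $E'_i\to P_i\to E_i$
in the $i$-th variable, with any very effective, resp.\ connective, spectra in
the others. On the targets we get a right exact sequence. On the sources we get
a complex whose second map is surjective. It follows first that the comparison
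map is always surjective. A diagram chase then shows that bijectivity with
$P_i$ implies bijectivity with $E_i$. Starting from $(P_1,\dots,P_n)$, we
replace the variables one at a time.
\end{proof}

\section{Residues of symbols}\label{s:res}

This section is needed only for \eqref{eq:gr}. The $E_i$ are arbitrary, and we
abbreviate $K_*(F;E_1,\dots,E_n)$ to $K_*(F)$.

\begin{lemma}\label{l:expand}
Let $\sO$ be the henselization of a regular local ring essentially of finite
type over $k$, and let $t_1,\dots,t_m$ be part of a regular system of
parameters. For $M=\pi_0(E)_*$, every $a\in M(\sO[1/t_1\cdots t_m])$ can be
written $\sum_I[t_I]a_I$, with $I\subset\{1,\dots,m\}$,
$[t_I]=\prod_{j\in I}[t_j]$ and $a_I\in M(\sO)$.
\end{lemma}

\begin{proof}
The map $M(\sO)\to M(\sO/t_1)$ is surjective. Indeed, an element of the target
is pulled back from a smooth $k$-scheme, and an $\sO/t_1$-point of a smooth
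scheme lifts to the henselian ring $\sO$. By induction on $m$, we have
$\pd^{t_1}a=\sum_{I\not\ni1}[t_I]b_I$ with $b_I\in M(\sO/t_1)$. Choose lifts
$\tilde b_I$. By (H2), $a-[t_1]\sum[t_I]\tilde b_I$ lies in
$M(\sO[1/t_2\cdots t_m])$, and we use the induction hypothesis again.
\end{proof}

\begin{para}
Let $v$ be a valuation on $L$, with residue field $\kappa$, uniformizer $t$ and
henselization $L^h$. By the lemma, an element of $T(L,\omega)$ becomes over
$L^h$ a sum of terms $x\cdot a_1\otimes\dots\otimes a_n$, with
$x\in\KMW_*(L^h,\omega)$ and all $a_i$ regular. We define
$\pd_v:T(L,\omega)\to T(\kappa,\omega)$ by
\begin{equation}\label{eq:res}
\pd_v(x\cdot a_1\otimes\dots\otimes a_n)=
\pd_v(x)\cdot a_1(v)\otimes\dots\otimes a_n(v).
\end{equation}

To see that this is well defined, we use Serre's device
(\cite[\S2]{Mi}, \cite[Ch.~3]{Mo2}). Let
$\Lambda=\KMW_*(\kappa)\oplus\tau\KMW_*(\kappa)$ be the $\epsilon$-commutative
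algebra with $|\tau|=1$ and $\tau^2=\tau[-1]$. Write $a\in M(L^h)$ as
$a'+[t]a''$ with $a',a''$ regular, and send it to
\[1\otimes a'(v)+\tau\otimes a''(v)\in\Lambda\otimes_{\KMW_*(\kappa)}M(\kappa).\]
This depends only on $a$, since $a''(v)=\pd^ta$ and
$a'(v)=\pd^t([t]a)-[-1]\pd^ta$. As $[t]$ obeys the same rules as $\tau$, we get
a ring homomorphism $\KMW_*(L^h)\to\Lambda$ for $M=\KMW_*$, and a semi-linear
map for each $M_i$. The tensor product of the latter is a map
$T(L^h)\to\Lambda\otimes T(\kappa)$. Taking the coefficient of $\tau$ and
twisting as in (H2) gives \eqref{eq:res}.

The following properties are immediate from \eqref{eq:res}. The map $\pd_v$
commutes with \'etale base change and with the product $T\to N$. It kills
$[f]y$ if $f(v)=1$. If at most one of the $g_j$ has a pole at $v$, then
$\pd_v(h\cdot g_1\otimes\dots\otimes g_n)$ is given by \eqref{eq:local}.

For a curve $C$ over $F$ and $y\in T(F(C),\omega)$, we put
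\[\Rec(y)=\sum_{c\in C}\{\pd_cy\}_{F(c)/F}\in\bT(F).\]
\end{para}

\begin{lemma}\label{l:mackey}
Let $v$ be a valuation on $F$. The rule
$\{y\}_{L/F}\mapsto\sum_{w|v}\{\pd_wy\}_{\kappa(w)/\kappa(v)}$ defines a
homomorphism $\pd_v:\bT(F)\to\bT(\kappa(v))$.
\end{lemma}

\begin{proof}
By symmetry it is enough to check the projection formula in the first variable.
Let $b\in M_1(L',\omega)$, let $a=a_2\otimes\dots\otimes a_n$ be defined over
$L$, and let $w$ be a valuation of $L$ above $v$, with uniformizer $t$. Over
$L^h$ write $a=a'+[t]a''$, where $a',a''$ are sums of tensors of regular
sections. For each valuation $w'$ of $L'$ above $w$ we have
\[\pd_{w'}(b\otimes a)=\pd_{w'}(b)\otimes a'(w)+\pd_{w'}(b[t])\otimes a''(w).\]
The same formula holds with $(w,\Tr b)$ in place of $(w',b)$. We conclude by
$\pd_w\Tr=\sum_{w'}\Tr\pd_{w'}$, applied to $b$ and to $b[t]$, and by the
projection formula for the residue fields.
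\end{proof}

\begin{lemma}\label{l:parshin}
Let $S$ be a surface over $F$ and
$y=h\cdot g_1\otimes\dots\otimes g_n\in T(F(S),\omega)$. Assume that each $g_i$
is regular outside a divisor with strict normal crossings. Then for every
closed point $s\in S$,
\[\sum_{(Z,c)}\{\pd_c\pd_Zy\}_{F(c)/F}=0\quad\text{in }\bT(F),\]
where $Z$ runs through the prime divisors containing $s$, and $c$ through the
points above $s$ of the normalization of $Z$.
\end{lemma}

\begin{proof}
Passing to a Nisnevich neighbourhood of $s$ changes neither the set of pairs
$(Z,c)$ nor the terms of the sum. By Lemma \ref{l:expand}, we may therefore
assume that all $g_i$ lie in $M_i(\sO_{S,s})$. Then
$\pd_c\pd_Zy=\pd_c\pd_Z(h)\cdot g_1(s)\otimes\dots\otimes g_n(s)$. By the
projection formula the sum is
$\{(ddh)_s\cdot g_1(s)\otimes\dots\otimes g_n(s)\}_{F(s)/F}$, which is $0$.
\end{proof}

\begin{prop}\label{p:full}
For every curve $C$ over $F$ and every $y\in T(F(C),\omega)$, the element
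$\Rec(y)$ vanishes in $K_*(F)$.
\end{prop}

\begin{proof}
Call $y=h\cdot g_1\otimes\dots\otimes g_n$ \emph{$m$-separated} if no two of
$g_1,\dots,g_m$ have a common pole. For $m=1$ this is no condition, and for
$m=n$ the assertion holds by definition. So it suffices to show that, for an
$(i-1)$-separated $y$, the element $\Rec(y)$ is a sum of elements $\Rec(y')$
with $y'$ an $i$-separated tensor on some curve.

Write $g_i=\psi^*g$, where $\psi:C\to\bar X$ is a morphism to a modulus pair
$(\bar X,\Delta)$ and $g$ is a section of $M_i$ over its interior. Let $\Sigma$
be a non-empty finite set containing $\psi^{-1}|\Delta|$ and the poles of all
the $g_j$. Apply Lemma \ref{l:surface}, and put $\Gamma=\sigma(C)$ and
$A=H\cap p^{-1}(\Sigma)$. Over the semi-local ring of $S$ at
$A\cup\sigma(\Sigma)$, choose an equation $w$ of $\Gamma$ and a generator
$\Theta$ of $\omega_S$. There is $h_0\in\KMW_*(F(C))$ such that
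$\tilde h=[w]\,p^*h_0\otimes\Theta$ has residue $h$ along $\Gamma$. Call a
prime divisor horizontal if it dominates $C$. Then $\tilde h$ is regular along
every horizontal $Z\ne\Gamma$ which meets $A$.

Put $\tilde g_i=q^*g$, $\tilde g_j=p^*g_j$ for $j\ne i$, and
$\tilde y=\tilde h\cdot\tilde g_1\otimes\dots\otimes\tilde g_n$. Summing Lemma
\ref{l:parshin} over all $s$ gives $\sum_Z\Rec(\pd_Z\tilde y)=0$. We have
$\pd_\Gamma\tilde y=y$. It remains to consider the $Z\ne\Gamma$.

Suppose that $Z$ lies above a closed point $c\in C$. Expand the $g_j$,
$j\ne i$, over the henselization of $C$ at $c$ by Lemma \ref{l:expand}. We find
that $\pd_Z\tilde y$ is a sum of tensors whose entries of index $\ne i$ come
from $F(c)$. These entries have no pole, so the tensors are $n$-separated.

Suppose that $Z$ is horizontal and not contained in $H$. Then
$\pd_Z\tilde y=\pd_Z(\tilde h)\cdot\tilde g_1|_Z\otimes\dots\otimes\tilde g_n|_Z$.
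If $Z$ meets $A$, this is $0$. If not, its $i$-th entry has no pole above
$\Sigma$.

Suppose that $Z$ is a horizontal component of $H$. It meets $A$, so $\tilde h$
is regular along $Z$. If $t$ is an equation of $Z$ at the points of $A$, then
\[\pd_Z\tilde y=h'\cdot\tilde g_1|_Z\otimes\dots\otimes\pd^t(\tilde g_i)
\otimes\dots\otimes\tilde g_n|_Z\]
for some $h'\in\KMW_*(F(Z),\omega)$. Since $H$ is regular at the points of $A$,
(H2) shows that the $i$-th entry again has no pole above $\Sigma$.

In both horizontal cases the entries of index $\ne i$ are pulled back from $C$,
and all their poles lie above $\Sigma$. Hence the tensor is $i$-separated.
\end{proof}

\begin{cor}\label{c:res}
The residue at $t=0$ induces a homomorphism
$\pd_0:K_{*+1}(F(t))\to K_*(F)$, compatible with the residue map of $N$.
\end{cor}

\begin{proof}
By Lemma \ref{l:mackey}, it suffices to show that $\pd_0\Rec(y)$ vanishes in
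$K_*(F)$ when $y=h\cdot g_1\otimes\dots\otimes g_n$ is a tensor on a curve $C$
over $F(t)$. By resolution of singularities for surfaces, $C$ is the generic
fibre of a surface $S\to\P^1_F$ to which Lemma \ref{l:parshin} applies. Sum
that lemma over the closed points of the fibre $t=0$. The horizontal prime
divisors contribute $\pd_0\Rec(y)$. A component $Z$ of the fibre contributes
$\Rec(\pd_Zy)$, which vanishes by Proposition \ref{p:full}. The compatibility
follows from (H3).
\end{proof}

\section{Main theorem}

\begin{theorem}\label{t:eff}
If $E_1,\dots,E_n$ are very effective, then \eqref{eq:eff} is bijective.
\end{theorem}

\begin{proof}
By Lemma \ref{l:red} we may assume $E_i=\Sigma^\infty X_{i+}$ with $X_i$ smooth
affine. Let $\iota_i$ be the tautological sections and $X=\prod X_i$. Define
\[\rho:Z(X)\to K(F;E_1,\dots,E_n),\qquad
(x,\alpha)\mapsto\{\alpha\,\iota_1(x_1),\dots,\iota_n(x_n)\}_{L/F}.\]
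By the projection formula, this agrees with our convention on the notation
$(x,\alpha)$. The composite of $\rho$ with \eqref{eq:eff} is $\cl$. By
Proposition \ref{p:geo}, it is enough to show that $\rho$ is surjective and
kills $R(X)$.

Consider a symbol $\{a_1,\dots,a_n\}_{L/F}$. By Proposition \ref{p:geo} over
$L$, the entry $a_1$ is a sum of elements
$\Tr_{L'/L}(\alpha\,\iota_1(x_1))$. The projection formula moves the other
entries to $L'$. Treating $a_2,\dots,a_n$ in turn in the same way, we see that
the symbol lies in the image of $\rho$.

By Theorem \ref{t:move}~b), $R(X)$ is generated by the cycles of separated data
$(C,\phi,f,\alpha)$. For such a datum, $h=[f]\alpha$ and $g_i=\phi_i^*\iota_i$
form a Somekawa datum. Its terms $\ell_c$ at the poles of $\phi$ vanish by
(H4), and the remaining terms add up to the image of the cycle under $\rho$.
\end{proof}

\begin{theorem}\label{t:gr}
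If $E_1,\dots,E_n$ are connective, then \eqref{eq:gr} is bijective.
\end{theorem}

\begin{proof}
We may assume $E_i=\G_m^{\wedge-e_i}\wedge\Sigma^\infty X_{i+}$ with $X_i$
smooth affine. The tautological section $\iota_i$ now has weight $e_i$. Put
$e=\sum e_i$ and $X=\prod X_i$. The product $\iota_1\cdots\iota_n\in N_e(X)$
comes from an isomorphism of $\Sigma^\infty X_+$ with
$\G_m^{\wedge e}\wedge E_1\wedge\dots\wedge E_n$.

Consider first a weight $e+m$ with $m\ge0$. Define
$\rho:Z(X\times\G_m^m)\to K_{e+m}(F)$ by
\[((x,u_1,\dots,u_m),\alpha)\mapsto
\{\alpha[u_1]\cdots[u_m]\cdot
\iota_1(x_1)\otimes\dots\otimes\iota_n(x_n)\}_{L/F}.\]
This map is surjective. Indeed, take a symbol with entries of weights
$e_i+m_i$, where $\sum m_i=m$. By Corollary \ref{c:geo} and the projection
formula, we may assume that each entry with $m_i\ge0$ has the form
$\alpha[u_1]\cdots[u_{m_i}]\iota_i(x_i)$. As $m\ge0$, we can move enough of the
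factors $[u]$ into the other entries to raise their weights to $e_i$. We then
rewrite those entries in the same way.

Clearly $\rho$ kills the cycles supported on $u_j=1$. It sends the cycle of a
geometric datum $(C,(\phi,u_1,\dots,u_m),f,\alpha)$ to
\[\Rec\bigl([f]\alpha[u_1]\cdots[u_m]\cdot
\phi_1^*\iota_1\otimes\dots\otimes\phi_n^*\iota_n\bigr),\]
which vanishes by Proposition \ref{p:full}. By Corollary \ref{c:geo}, the map
\eqref{eq:gr} is bijective in all weights $\ge e$, for all $F$.

Suppose now that it is bijective in weight $r+1$ over $F(t)$. We show that it
is bijective in weight $r$ over $F$, which will finish the proof by descending
induction. The residue $N_{r+1}(F(t),\omega)\to N_r(F,\omega)$ has the section
$a\mapsto[t]a\otimes dt$. So surjectivity follows from Corollary \ref{c:res}.
Let $z=\sum\{y\}_{L/F}$ have image $0$ in $N_r(F,\omega)$, and put
$z'=\sum\{[t]y\otimes dt\}_{L(t)/F(t)}$. By (H3) and (H4), $z'$ has image $0$
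in $N_{r+1}(F(t),\omega)$. Hence $z'=0$, and $z=\pd_0z'=0$.
\end{proof}

\section{Reciprocity sheaves}

\begin{para}\label{s:MPST}
We recall what we need from \cite{KSY} and \cite[\S\S2--4]{RSY}. Let $\MPST$ be
the category of additive presheaves on modulus pairs and admissible finite
correspondences. Every object is a quotient of a direct sum of representable
objects $\Z_\tr(\sX)$. The category has a tensor product which preserves
colimits and extends
\[(\bar X_1,D_1)\otimes(\bar X_2,D_2)=
(\bar X_1\times\bar X_2,\ D_1\times\bar X_2+\bar X_1\times D_2).\]
Passing to interiors induces an exact monoidal functor $\sG\mapsto\sG^\circ$ to
presheaves with transfers, denoted by $\omega_!$ in loc.\ cit.

Let $h_0^\square(\sG)$ be the largest $(\P^1,\infty)$-invariant quotient of
$\sG$, and put $h_0(\sG)=h_0^\square(\sG)^\circ$. The functor
$\sG\mapsto h_0(\sG)(F)$ preserves colimits. For $\sX=(\bar X,D)$ with interior
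$X$, the group $h_0(\Z_\tr(\sX))(F)$ is the Chow group with modulus
$CH_0(\sX_F)$ of \cite{KS}. This is the quotient of the group $Z_0(X_F)$ of
zero-cycles by the cycles $\phi_*\div(f)$, where $C$ is a curve over $F$, the
morphism $\phi:C\to\bar X$ sends the generic point to $X$, and
$f\equiv1\bmod\phi^*D$.

A reciprocity sheaf $\sF$ has a canonical lift
$\tilde\sF=\omega^{\mathbf{CI}}\sF\in\MPST$, with $\tilde\sF^\circ=\sF$.
\end{para}

\begin{defn}\label{d:Kmod}
Let $\sG\in\MPST$, and let $D$ be an effective divisor on a curve $C$ over $F$.
A section $g\in\sG^\circ(C-|D|)$ \emph{has modulus $D$} if $g=\phi^*b$ for some
$b\in\sG(\bar X,\Delta)$ and some $k$-morphism $\phi:C\to\bar X$ with
$\phi(C)\not\subset|\Delta|$ and $\phi^*\Delta\le D$.

For $\sG_1,\dots,\sG_n\in\MPST$, let $\Kmod(F;\sG_1,\dots,\sG_n)$ be the
quotient of
\[\bigoplus_{L/F\text{ finite}}\sG_1^\circ(L)\otimes\dots\otimes\sG_n^\circ(L)\]
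by the projection formula and by the elements
\begin{equation}\label{eq:mod}
\sum_{c\notin|D|}v_c(f)\{g_1(c),\dots,g_n(c)\}_{F(c)/F}.
\end{equation}
Here $g_i$ has modulus $D_i$, \emph{the supports $|D_i|$ are pairwise
disjoint}, $D=\sum D_i$, and $f\in F(C)^*$ satisfies $f\equiv1\bmod D$.
\end{defn}

Theorem \ref{t:rec} is the case $\sG_i=\tilde\sF_i$ of the following.

\begin{theorem}\label{t:mod}
For any $\sG_1,\dots,\sG_n\in\MPST$, products and transfers induce an
isomorphism
\[\Kmod(F;\sG_1,\dots,\sG_n)\iso h_0(\sG_1\otimes\dots\otimes\sG_n)(F).\]
\end{theorem}

\begin{proof}
The projection formula holds in any tensor product of presheaves with
transfers. If $g_i=\phi_i^*b_i$ with $b_i\in\sG_i(\sX_i)$, then \eqref{eq:mod}
is sent to the image under $b_1\otimes\dots\otimes b_n$ of the class of
$\phi_*\div(f)$ in $CH_0((\sX_1\otimes\dots\otimes\sX_n)_F)$. This class is
$0$, so the map is well defined.

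The proof of Lemma \ref{l:red} applies, with kernels in place of fibres. It
reduces us to $\sG_i=\Z_\tr(\sX_i)$. Let $X$ be the interior of
$\sX=\bigotimes\sX_i$. As in the proof of Theorem \ref{t:eff}, the map
\[\rho:Z_0(X_F)\to\Kmod(F;\sG_1,\dots,\sG_n),\qquad
x\mapsto\{x_1,\dots,x_n\}_{F(x)/F},\]
is surjective, and it lifts the projection onto $CH_0(\sX_F)$. We must show
that it kills the relations defining $CH_0(\sX_F)$.

The rank defines a homomorphism $Z(X)\to Z_0(X_F)$, which sends the cycle of
$(C,\phi,f,\alpha)$ to $\operatorname{rk}(\alpha)\,\phi_*\div(f)$. Apply
Theorem \ref{t:move}~a) with $\alpha$ of rank one. We find that the relations
are generated by the cycles $\phi_*\div(f)$ of separated admissible data. Their
images under $\rho$ have the form \eqref{eq:mod}.
\end{proof}

\begin{remark}\label{r:KY}
Let the $\sF_i$ be homotopy invariant Nisnevich sheaves with transfers, and let
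$F=k$. By \cite[Cor.~4.11]{KY}, the elements \eqref{eq:mod} are among the
relations of \cite[Def.~5.1]{KY}. So we have surjections
\[\Kmod(k;\tilde\sF_1,\dots,\tilde\sF_n)\to K(k;\sF_1,\dots,\sF_n)\to
\Hom_{\DM_-^{\mathrm{eff}}}(\Z,\sF_1\otimes\dots\otimes\sF_n),\]
the second one by \cite[Th.~5.3]{KY}. The composite is bijective by Theorem
\ref{t:rec}, \cite[Th.~1.6~(1)]{RSY} and \cite[Lemma 3.5]{KY}. This recovers
the main theorem of \cite{KY}. It also shows that the relations in which the
function equals $1$ at every pole imply all the others.
\end{remark}

\section{Application to zero-cycles}

\begin{para}
For $X$ smooth and projective, a geometric datum has no pole, and $Z(X)/R(X)$
is the Chow--Witt group $\widetilde{CH}_0(X_F)$. We obtain quadratic and
modulus versions of the formula of Raskind and Spie\ss\ \cite{RS}. In both, the
entries of the symbols are classes of zero-cycles on the factors.
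\end{para}

\begin{cor}
a) For smooth projective $k$-varieties $X_1,\dots,X_n$,
\[K(F;\Sigma^\infty X_{1+},\dots,\Sigma^\infty X_{n+})\iso
\widetilde{CH}_0((X_1\times\dots\times X_n)_F).\]
b) For modulus pairs $\sX_1,\dots,\sX_n$ and
$\sG_i=h_0^\square(\Z_\tr(\sX_i))$,
\[\Kmod(F;\sG_1,\dots,\sG_n)\iso CH_0((\sX_1\otimes\dots\otimes\sX_n)_F).\]
\end{cor}

\begin{proof}
For a), combine Theorem \ref{t:eff} and Proposition \ref{p:geo}. For b), use
Theorem \ref{t:mod} and the fact that $h_0^\square$ is a monoidal functor onto
the category of $(\P^1,\infty)$-invariant objects \cite[\S2.1]{KSY}.
\end{proof}

\section{Two counterexamples}\label{s:counter}

\begin{para}
Let $k$ have characteristic $0$. Somekawa's relations make sense for
$(\G_a,\G_m)$ without any congruence condition, if one uses the
Rosenlicht--Serre symbol $\operatorname{Res}_c(g\,dh/h)$ for $\G_a$. The
resulting group is $0$. Indeed, let $x\in L$ and $y\in L^*-\{1\}$, and on
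$\P^1_L$ take
\[g_1=xt\Bigl(\frac1{t-y}-\frac1{t-1}\Bigr),\qquad g_2=h=t.\]
Since $g_1$ vanishes at $0$ and $\infty$, the relation reads
$\{x,y\}_{L/F}=0$. On the other hand
$h_0(\tilde\G_a\otimes\tilde\G_m)(F)\simeq\Omega^1_{F/\Z}$ by
\cite[Th.~1.6]{RSY}, and this is non-zero unless $F$ is algebraic over
$\mathbf Q$.
\end{para}

\begin{para}\label{s:imperfect}
Let $p$ be any prime, $q=p^2$ and $k=\mathbf F_p(a)$. Let $G\subset\G_a^2$ be
the smooth subgroup defined by
\[x=y^p+ax^q.\]
It is a Nisnevich sheaf with transfers, given by the trace on each coordinate.
It is homotopy invariant: if $L$ is the function field of a smooth $k$-variety,
then $a\notin L^p$, and comparing leading coefficients gives $G(L[t])=G(L)$.

Define $K(k;G,\dots,G)$ by the relations of \cite[Def.~5.1]{KY}, using all
finite extensions and all regular projective curves. At a pole $c$, let the
local symbol be \emph{any} element of $G(k(c))$. A symbol defines a zero-cycle
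on $G^n$, hence a morphism $\Z\to G^{\otimes n}$ in $\DM^{\mathrm{eff}}(k)$.
\end{para}

\begin{prop}\label{p:imperfect}
For $n=q+p-1$, there is a sum of symbols which is non-zero in $K(k;G,\dots,G)$
and defines the zero morphism $\Z\to G^{\otimes n}$.
\end{prop}

\begin{proof}
Put $\lambda(\{(x_1,y_1),\dots,(x_n,y_n)\}_{L/k})=\Tr_{L/k}(x_1\cdots x_n)$.
This is multilinear and satisfies the projection formula. We claim that it
kills the relation attached to a curve $C$, a function $h$, and sections
$g_i=(x_i,y_i)$ without common poles.

We use absolute differential forms. The equation of $G$ gives
$dx_i=x_i^q\,da$. At a pole $c$ of $g_i$, the function $u=1/x_i$ vanishes, and
\[da=-u^{q-2}du,\qquad x_i\,da=-u^{q-3}du.\]
By the first formula, $da=0$ in $\Omega^1_{k(c)}$. So $k(c)/k$ is inseparable,
and $\lambda$ kills every symbol over $k(c)$. By the second formula, the form
$\nu=x_1\cdots x_n\,da$ is regular on all of $C$ and restricts to $0$ at the
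poles. The reciprocity law for absolute differentials \cite[\S2]{IR} says that
$\sum_cv_c(h)\Tr_{k(c)/k}(\nu(c))=0$ for such an everywhere regular form. This
sum is $da$ times the value of $\lambda$ on the relation, which proves the
claim.

Now let $C$ be the regular completion of $G$, and put $f=1+y/x^{p+1}$ and
$u=1/x$. The morphism $x:C\to\P^1$ is purely inseparable of degree $p$, and the
norm of $f$ is
\[f^p=P(u),\qquad P(u)=1-au^p+u^n.\]
In particular $f=1$ on $C-G$. So $f$ defines a finite correspondence from
$\P^1-\{1\}$ to $G$. By homotopy invariance,
$z=\sum_{c\in G}v_c(f)\{c,\dots,c\}_{k(c)/k}$ defines the zero morphism.

Pushing $\div(f)$ forward to $\P^1$, we see that $\lambda(z)$ is the sum of the
$n$-th powers of the inverse roots of $P$. This is the coefficient of $u^n$ in
$-uP'/P=u^n/P$. Hence $\lambda(z)=1$ and $z\ne0$.
\end{proof}

\end{document}
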